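\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=2.2cm,top=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sln}{\mathrm{SL}(n)}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}

\title[Homogeneous optimal transport from local solutions]{Homogeneous optimal transport maps from local solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins, Firester and Tong on the existence of homogeneous optimal transport maps between convex cones. If the obtuse region of a pair of cones is not contractible, we show that the optimal map between suitable truncations sends vertex to vertex. We blow up this map using a monotonicity formula that involves only first derivatives. No min-max theory is needed. The same estimates prove their criterion for pointwise $C^{1,1}$-regularity under fewer hypotheses.
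\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the existence theorem for homogeneous optimal transport maps due to Collins, Firester and Tong \cite{CFT}. The idea is to find one good optimal map between \emph{bounded} domains, by a finite dimensional topological argument, and then to blow it up.

Let $\tC,\tC'\subset\bR^n$ be open convex cones. A homogeneous optimal transport map between them is the gradient of a smooth convex function $\varphi:\tC\to\bR_{>0}$ with
\begin{equation}\label{HOT}\tag{HOT}
\det D^2\varphi=1,\qquad \varphi(tx)=t^2\varphi(x)\ \text{ for } t>0,\qquad \nabla\varphi(\tC)=\tC'.
\end{equation}
These maps model the boundary behaviour of optimal transport. The optimal map between bounded convex domains, constructed by Brenier \cite{Brenier}, is H\"older continuous up to the boundary by the work of Caffarelli \cite{Caf1,Caf2}. Collins and Tong \cite{CT} proved that its boundary blow-ups solve \eqref{HOT}, and classified the planar cones for which \eqref{HOT} is solvable.

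Call $\tC$ \emph{pointed} if $\ol\tC$ contains no line, and let $\tC^\vee$ be the relative interior of the dual cone $\{y:\la x,y\rg\ge0\text{ for all }x\in\tC\}$. For pointed cones with $\ol{\tC'}\setminus\{0\}\subset\tC^\vee$, solutions were constructed variationally in \cite{CFT0}, where independent work of Andreasson and Hultgren is also reported. The main theorem of \cite{CFT} goes well beyond this case.

\begin{theorem}[{\cite[Theorem 1.6]{CFT}}]\label{thm:main}
Let $\tC,\tC'$ be pointed convex cones. Assume that
\begin{itemize}
\item[$(i)$] $\ol{\tC}\cap\ol{(-\tC')^\vee}=\{0\}$ and $\ol{-\tC^\vee}\cap\ol{\tC'}=\{0\}$;
\item[$(ii)$] $\tC'\subset\tC^\vee$, or the reduced homology $\wt H_*(\tC'\setminus\tC^\vee)$ is non-zero;
\item[$(iii)$] no hyperplane supports both $\tC^\vee$ and $\tC'$ at a non-zero point of $\p\tC^\vee\cap\p\tC'$.
\end{itemize}
Then \eqref{HOT} has a solution.
\end{theorem}

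There is a more general version in \cite{CFT}, which uses the following notions.

\begin{defn}\label{def:sep}
A pair $(\tC,\tC')$ is \textbf{positively aligned} if $\tC\cap(\tC')^\vee$ and $\tC'\cap\tC^\vee$ are non-empty. A \textbf{degeneration} of $(\tC,\tC')$ is a positively aligned pair of open cones of the form $\lim_j(M_j\tC,M_j^{-T}\tC')$, where $M_j\in\sln$ and $\|M_j\|\to\infty$. The pair is \textbf{OT-separable} if each degeneration on which \eqref{HOT} is solvable equals $(M\tC,M^{-T}\tC')$ for some $M\in\sln$.
\end{defn}

That version says that a positively aligned, OT-separable pair of pointed cones admits a solution if $\tC'\subset\tC^\vee$ \cite[Proposition 3.2]{CFT}, or if the pair is \emph{linked} \cite[Theorem 4.12]{CFT}; we recall this condition in Section~\ref{sec:proofs}. We prove a statement that contains both cases. Define the \textbf{obtuse region}
\[
\cO:=\tC'\setminus\ol{\tC^\vee}=\{y\in\tC':\la x,y\rg<0\text{ for some }x\in\ol\tC\}.
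\]
As usual, the empty set is not contractible.

\begin{theorem}\label{thm:general}
Let $\tC,\tC'$ be pointed convex cones for which $\cO$ is not contractible. Then there are $M_j\in\sln$ such that $(M_j\tC,M_j^{-T}\tC')$ converges to a positively aligned pair of open cones on which \eqref{HOT} is solvable. If $(\tC,\tC')$ is OT-separable, then \eqref{HOT} is solvable on $(\tC,\tC')$.
\end{theorem}

The topological hypothesis is strictly weaker than linking. For example, the pair in \cite[Figure 2]{CFT} is not linked, but its obtuse region has two components.

Let us describe the proof. We truncate the two cones, stretching the target in a direction $q\in\tC'$. If the optimal map does not send vertex to vertex, then its monotonicity forces the image of the vertex to be obtuse. If this happens for every $q$, we obtain a map from the convex set $\tC'$ to $\cO$, and this map contracts $\cO$. So some truncation gives a local solution at the vertex, and a blow-up of it solves \eqref{HOT}. Condition $(iii)$ rules out all degenerations by linear algebra. The only facts about optimal transport that we quote are the theorems of Brenier and Caffarelli.

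In comparison, the proof in \cite{CFT} runs a max-min scheme for a Mahler type functional on a space of convex functions. It requires sweepouts built from Steiner points, non-smooth critical point theory, a Palais--Smale analysis on varying cones, and a separate argument when $\tC'\subset\tC^\vee$. None of these is used here.

Our estimates also give the regularity theorem of \cite{CFT}.

\begin{theorem}\label{thm:C11}
Let $\Omega,\Omega'$ be bounded convex domains carrying Dini continuous probability densities which are bounded above and away from zero, and let $\nabla u$ be the optimal map. Suppose that $0\in\p\Omega\cap\p\Omega'$, that $\nabla u(0)=0$, and that the tangent cones $\tC,\tC'$ at $0$ are pointed and satisfy $(iii)$. Then there is a constant $C$ with
\[
C^{-1}|x|^2\le u(x)-u(0)\le C|x|^2\qquad\text{for all }x\in\Omega.
\]
\end{theorem}

This is \cite[Theorem 1.3]{CFT}, without its assumptions that the automorphism group is compact, that the orbit is locally closed, and that the domains are $C^{1,\alpha}$-epigraphs over their tangent cones.

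Several ideas below come from earlier work. The use of a monotonicity formula to obtain homogeneous blow-ups is due to Collins and Tong, and Proposition~\ref{prop:blowup} is in substance a special case of \cite[Theorem 4.1]{CT}. Their formula is related to one of Yuan \cite{Yuan}, and was extended by Chen, Li and Wang \cite{CLW}, who also add up the divergence theorem on source and target as we do. The proofs in \cite{CT,CLW} involve $D^2u$ and an approximation by smooth, uniformly convex domains. We use a different monotone quantity, an additive relative of the functional in \cite{CFT}, which needs neither. The normalization of sections follows Caffarelli \cite{Caf2,Caf3}. The role of the obtuse region was discovered in \cite{CFT}, and our stretched targets are analogous to the test functions used there. It is also observed in \cite[Section 8]{CFT} that a local solution on an OT-separable pair yields a homogeneous one. Finally, the limits of normalized matrices in Lemma~\ref{lem:nodeg} appear in \cite[Lemma 4.19]{CFT} for strictly acute and strictly obtuse pairs. The main new step is the construction of local solutions.

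\subsection{Outline}
Section~\ref{sec:prelim} states the classical results that we use. Section~\ref{sec:local} constructs local solutions, and Section~\ref{sec:blowup} blows them up. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:exist}. Section~\ref{sec:C11} proves Theorem~\ref{thm:C11} and is not needed for the existence results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use the following conventions and elementary facts.
\begin{itemize}
\item Cones are non-empty, open and convex, with vertex $0$. They converge if their closures converge locally in the Hausdorff sense. If the limit has interior, the indicator functions then converge almost everywhere.
\item $B_r$ is the open ball of radius $r$ about $0$, and $|E|$ is the Lebesgue measure of $E$. The letters $c,C$ denote positive constants independent of the parameters $h$ and $j$.
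\item By John's lemma, a convex set with bounded diameter and volume bounded below contains a ball of definite radius. A convex set with bounded volume that contains a ball of definite radius has bounded diameter.
\item If convex functions converge pointwise on an open set, then their gradients are locally uniformly bounded and converge almost everywhere. If the functions and the limit are differentiable, the gradients converge locally uniformly \cite[\S\S24--25]{Rock}.
\end{itemize}

\subsection{Transport between bounded convex domains}

\begin{theorem}[Brenier \cite{Brenier}, Caffarelli \cite{Caf1,Caf2}]\label{thm:BC}
Let $\Omega,\Omega'$ be bounded open convex sets with probability densities $g,g'$ bounded above and away from zero. There are $\alpha>0$ and convex functions $u,v\in C^{1,\alpha}_{\rm loc}(\bR^n)$ satisfying
\begin{equation}\label{eq:conj}
u(x)=\max_{y\in\ol{\Omega'}}\big(\la x,y\rg-v(y)\big),\qquad v(y)=\max_{x\in\ol\Omega}\big(\la x,y\rg-u(x)\big)
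\end{equation}
on $\bR^n$, such that $\nabla u$ pushes $g\,dx$ to $g'\,dy$. Any convex function on $\Omega$ with this last property differs from $u$ by a constant. If $g,g'$ are constant, then $u$ is smooth in $\Omega$, $\det D^2u=|\Omega'|/|\Omega|$, and $\nabla u(\Omega)=\Omega'$.
\end{theorem}

For the regularity of $u,v$ on all of $\bR^n$, see also \cite[Theorem 1.1]{JS} and \cite[Remark 2.1]{SY}. We call $u,v$ the \textbf{potentials}. Since they are differentiable, \eqref{eq:conj} shows that for $x\in\ol\Omega$ and $y\in\ol{\Omega'}$,
\begin{equation}\label{eq:young}
u(x)+v(y)\ge\la x,y\rg,\qquad\text{with equality}\iff y=\nabla u(x)\iff x=\nabla v(y).
\end{equation}
Thus $\nabla u:\ol\Omega\to\ol{\Omega'}$ is a homeomorphism with inverse $\nabla v$.

For constant densities and fixed $\Omega$, the vectors $\nabla u(0)$ and $\nabla v(0)$ depend continuously on $\Omega'$ in the Hausdorff topology. Indeed, along a convergent sequence of targets the potentials, normalized by $u(0)=0$, are uniformly Lipschitz. Any subsequential limit satisfies \eqref{eq:conj} and the push-forward condition for the limiting target. By uniqueness the potentials converge, and hence so do their gradients.

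\section{Local solutions}\label{sec:local}

Let $\tC,\tC'$ be pointed cones. For $q\in\tC'$, set
\[
\Omega:=\tC\cap B_1,\qquad \Omega'_q:=(\tC'\cap B_1)+\{tq:0\le t\le1\}.
\]
These are bounded open convex sets which agree with $\tC$ and $\tC'$ in $B_1$. Let $u_q,v_q$ be the potentials for the uniform probability measures, and consider the image and the preimage of the vertex,
\[
y_q:=\nabla u_q(0)\in\ol{\tC'},\qquad x_q:=\nabla v_q(0)\in\ol\Omega.
\]
Both are continuous in $q$. We first locate $x_q$ when $q$ is long and obtuse.

\begin{lem}\label{lem:needle}
If $Z\subset\cO$ is compact and $\lambda$ is large, then $\la x_{\lambda q},q\rg<0$ for all $q\in Z$.
\end{lem}

\begin{proof}
For each $q\in Z$, the function $\la\cdot,q\rg$ is negative somewhere in $\Omega$. By compactness there is $\delta>0$ such that $E_q:=\{x\in\Omega:\la x,q\rg<-\delta\}$ has $|E_q|\ge\delta|\Omega|$ for all $q\in Z$. So $\nabla u_{\lambda q}(E_q)$ fills a fraction at least $\delta$ of $\Omega'_{\lambda q}$.

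As $\lambda\to\infty$ we have $|\Omega'_{\lambda q}|\to\infty$ uniformly on $Z$, while the points $b+tq$ with $|b|<1$ and $0\le t\le2/\delta$ lie in a fixed bounded set. Hence, for large $\lambda$, some $x\in E_q$ has $\nabla u_{\lambda q}(x)=b+tq$ with $|b|<1$ and $t>2/\delta$. Since $\nabla u_{\lambda q}$ is monotone and vanishes at $x_{\lambda q}$,
\[
0\le\la x-x_{\lambda q},\,b+tq\rg\le2-t\delta-t\la x_{\lambda q},q\rg<-t\la x_{\lambda q},q\rg.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:local}
If $\cO$ is not contractible, then $\nabla u_q(0)=0$ for some $q\in\tC'$.
\end{prop}

\begin{proof}
Suppose that $y_q\ne0$ for every $q$. Applying \eqref{eq:young} to the pairs $(x_q,y_q)$, $(x_q,0)$, $(0,y_q)$ and $(0,0)$, we get
\[
\la x_q,y_q\rg\le u_q(x_q)+v_q(y_q)=-v_q(0)-u_q(0)<0.
\]
We move $y_q$ into the open cone by setting
\[
F(q):=y_q+\frac{|\la x_q,y_q\rg|}{1+|q|}\,q\in\tC'.
\]
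As $|x_q|\le1$, we still have $\la x_q,F(q)\rg<0$. So $F$ is a continuous map $\tC'\to\cO$. In particular $\cO\neq\emptyset$.

Let $Z\subset\cO$ be compact and take $\lambda$ from Lemma~\ref{lem:needle}. For $q\in Z$, both $q$ and $F(\lambda q)$ lie in the convex set $\tC'\cap\{\la x_{\lambda q},\cdot\rg<0\}\subset\cO$. Thus straight segments give a homotopy in $\cO$ from the inclusion of $Z$ to the map $q\mapsto F(\lambda q)$. The latter is null-homotopic, because it factors through the convex set $\tC'$. Hence every map from a sphere to $\cO$ is null-homotopic. By Whitehead's theorem, the open set $\cO\subset\bR^n$ is contractible, a contradiction.
\end{proof}

\section{Monotonicity and blow-ups}\label{sec:blowup}

In this section $\Omega,\Omega'$ are bounded open convex sets of equal volume with constant densities, so that $\nabla u$ preserves volume. We assume that $0\in\p\Omega\cap\p\Omega'$, $\nabla u(0)=0$ and $u(0)=0$. By \eqref{eq:young}, $v(0)=0$ and $\nabla v(0)=0$. So $u,v\ge0$, and they vanish in $\ol\Omega$ and $\ol{\Omega'}$, respectively, only at $0$. The sections
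\[
S_h:=\{x\in\Omega:u(x)<h\},\qquad S_h':=\{y\in\Omega':v(y)<h\}
\]
therefore shrink to the origin as $h\to0$. On $\Omega$ we define
\[
w:=v\circ\nabla u=\la x,\nabla u\rg-u.
\]
By Euler's identity, $u$ is $2$-homogeneous exactly when $u=w$.

\subsection{The monotonicity formula}
Consider the locally Lipschitz functions of $h>0$
\[
W(h):=\int_\Omega(h-u)_+\,dx+\int_{\Omega'}(h-v)_+\,dy,\qquad N(h):=h^{-1-\frac n2}\,W(h).
\]

\begin{prop}\label{prop:mono}
The function $N$ is non-increasing. More precisely, for almost every $h$,
\begin{equation}\label{eq:mono}
2h^{2+\frac n2}N'(h)\le-\int_{\{u<h\}\triangle\{w<h\}}|u-w|\,dx,
\end{equation}
where $\triangle$ is the symmetric difference of subsets of $\Omega$.
\end{prop}

\begin{proof}
Apply the divergence theorem to the Lipschitz vector field $(h-u)_+\,x$. Its outward flux through $\p\Omega$ is non-negative, since $\Omega$ is convex and $0\in\ol\Omega$. Hence
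\begin{equation}\label{eq:div}
\int_{S_h}\la x,\nabla u\rg\,dx\le n\int_\Omega(h-u)_+\,dx.
\end{equation}
Add the same inequality for $v$, and substitute $y=\nabla u(x)$ in it. This gives
\[
nW\ge\int_{\{u<h\}}(u+w)+\int_{\{w<h\}}(u+w).
\]
On the other hand $W'=|S_h|+|S_h'|$, so
\[
hW'-W=\int_{\{u<h\}}u+\int_{\{w<h\}}w.
\]
Therefore
\[
2h^{2+\frac n2}N'=2(hW'-W)-nW\le\int_{\{u<h\}}(u-w)+\int_{\{w<h\}}(w-u).
\]
The last two integrals cancel on $\{u<h\}\cap\{w<h\}$, and what remains is \eqref{eq:mono}.
\end{proof}

\subsection{Normalizing the sections}
Given $h>0$ and $M\in\sln$, the rescalings
\[
\wt u(x):=h^{-1}u(h^{\frac12}M^{-1}x),\qquad \wt v(y):=h^{-1}v(h^{\frac12}M^{T}y)
\]
are the potentials for $\wt\Omega:=h^{-\frac12}M\Omega$ and $\wt\Omega':=h^{-\frac12}M^{-T}\Omega'$. We mark all associated objects with a tilde. Thus $\wt S_t=h^{-\frac12}MS_{th}$, $\wt S'_t=h^{-\frac12}M^{-T}S'_{th}$ and $\wt N(t)=N(th)$.

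\begin{lem}\label{lem:norm}
There is a constant $R\ge1$ with the following properties.
\begin{itemize}
\item[$(a)$] The volumes $|S_h|$ and $|S_h'|$ are at most $Rh^{\frac n2}$ for all $h>0$, and at least $R^{-1}h^{\frac n2}$ for $h\le1$.
\item[$(b)$] For each $h\le1$ there is $M_h\in\sln$ for which $\wt S_1,\wt S_1'\subset B_R$ and $0\le\wt u,\wt v\le1$ on $B_{1/R}$.
\end{itemize}
\end{lem}

\begin{proof}
For any $h>0$, John's lemma gives $M_h\in\sln$ such that $B_r(z)\subset\wt S_1\subset B_{nr}(z)$ for some $z$ and $r$. Since $0$ lies in the closure of $\wt S_1$, we have $\wt S_1\subset B_{2nr}$. As $0\le\wt u<1$ on $B_r(z)$, convexity gives $|\nabla\wt u|<2/r$ on $B_{r/2}(z)$, and so $\wt w\le\la x,\nabla\wt u\rg<4n$ there. Hence
\begin{equation}\label{eq:G}
G:=\nabla\wt u\big(B_{r/2}(z)\big)\subset B_{2/r}\cap\wt S'_{4n},\qquad |G|=|B_{r/2}|.
\end{equation}
This forces $r\le2$. So $|S_h|\le Ch^{\frac n2}$, and by symmetry $|S_h'|\le Ch^{\frac n2}$.

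Now let $h\le1$. By Proposition~\ref{prop:mono},
\[
h^{-\frac n2}\big(|S_h|+|S'_h|\big)\ge N(h)\ge N(1)>0.
\]
If $2x\in S_h$, then $w(x)\le\la x,\nabla u(x)\rg\le u(2x)-u(x)<h$. Thus $|S_h'|\ge2^{-n}|S_h|$, and symmetrically $|S_h|\ge2^{-n}|S_h'|$. This proves $(a)$, and shows that $r\ge c$.

By \eqref{eq:G}, the convex hull of $G$ now contains a ball of definite radius. The convex set $\wt S'_{4n}$ contains this ball and has bounded volume by $(a)$, so it has bounded diameter. Hence $\wt S_1,\wt S_1'\subset B_R$ for a suitable $R$. By convexity, $\wt v(y)\ge|y|/R$ on $\wt\Omega'\setminus B_R$, so $\wt v(y)\ge|y|/R-1$ on all of $\wt\Omega'$. Then \eqref{eq:conj} gives $\wt u\le1$ on $B_{1/R}$. The bound for $\wt v$ is symmetric.
\end{proof}

\subsection{The blow-up}

\begin{prop}\label{prop:blowup}
Suppose that $\Omega,\Omega'$ agree near $0$ with cones $\tC,\tC'$. Then there are $M_j\in\sln$ such that $(M_j\tC,M_j^{-T}\tC')$ converges to a positively aligned pair of open cones $(\tC_\infty,\tC_\infty')$ on which \eqref{HOT} is solvable.
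\end{prop}

\begin{proof}
Take $h_j\to0$ and $M_j:=M_{h_j}$, and write $u_j,w_j,\Omega_j,\Omega_j'$ for the rescaled objects. By Lemma~\ref{lem:norm}, the sets $\wt S_1,\wt S'_1$ lie in $B_R$ and contain balls of definite radius. Since $S_{h_j}$ and $S'_{h_j}$ shrink to $0$, it follows that $h_j^{1/2}M_j^{-1}\to0$ and $h_j^{1/2}M_j^T\to0$. So for large $j$, the domains $\Omega_j,\Omega'_j$ agree in $B_1$ with $M_j\tC,M_j^{-T}\tC'$.

Pass to a subsequence along which these cones converge. The limits have non-empty interiors $\tC_\infty,\tC'_\infty$, because of the balls just mentioned. We may also assume that $u_j$ converges locally uniformly on $B_{1/R}$ to a convex function $u_\infty\ge0$. Put $\rho:=1/(2R)$. Then $w_j\to w_\infty:=\la x,\nabla u_\infty\rg-u_\infty\geq0$ almost everywhere in $\tC_\infty\cap B_\rho$.

\smallskip\noindent\emph{Step 1: homogeneity.}
The function $N$ is monotone, and $N\le2R$ by Lemma~\ref{lem:norm}$(a)$. So it has a finite limit at $0$. Fix $0<a<b$, and let $E_j\subset\Omega_j$ be the set where one of $u_j,w_j$ is less than $a$ and the other is greater than $b$. Integrating \eqref{eq:mono} for $u_j$ over $(a,b)$ gives
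\[
(b-a)^2|E_j|\le2b^{2+\frac n2}\big(N(ah_j)-N(bh_j)\big)\longrightarrow0.
\]
By Fatou's lemma, applied for all rational $a<b$, we have $u_\infty=w_\infty$ almost everywhere in $\tC_\infty\cap B_\rho$. That is, $\la x,\nabla u_\infty\rg=2u_\infty$. Integrating along almost every ray and using continuity, we see that $u_\infty$ agrees on $\ol{\tC_\infty}\cap\ol{B_\rho}$ with a continuous, convex, $2$-homogeneous function $\varphi\ge0$ on $\ol{\tC_\infty}$.

\smallskip\noindent\emph{Step 2: positivity.}
Let $K:=\{x\in\tC_\infty:\varphi<1\}$. Lemma~\ref{lem:norm}$(a)$ and Fatou's lemma give $|(t^{1/2}K)\cap B_\rho|\le Rt^{n/2}$ for all $t>0$. Dividing by $t^{n/2}$ and letting $t\to0$ yields $|K|\le R$. So the non-empty open convex set $K$ is bounded, which means that $\varphi\ge c|x|^2$.

\smallskip\noindent\emph{Step 3: the transport condition.}
By Step 2, there is $\kappa\in(0,1)$ such that $u_j\ge\kappa\rho$ on $\Omega_j\cap\p B_\rho$ for large $j$. By convexity, $|\nabla u_j|\ge u_j/|x|\ge\kappa$ on $\Omega_j\setminus B_\rho$. Likewise $|\nabla\varphi|\ge\kappa$ almost everywhere on $\tC_\infty\setminus B_\rho$. So for $f\in C_c(B_\kappa)$, dominated convergence gives
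\[
\int_{\tC_\infty}f(\nabla\varphi)\,dx=\lim_j\int_{\Omega_j\cap B_\rho}f(\nabla u_j)\,dx=\lim_j\int_{\Omega_j'}f\,dy=\int_{\tC'_\infty}f\,dy.
\]
By scaling, the outer terms agree for all $f\in C_c(\bR^n)$. Thus $\nabla\varphi$ pushes Lebesgue measure on $\tC_\infty$ to Lebesgue measure on $\tC'_\infty$.

\smallskip\noindent\emph{Step 4: smoothness.}
The function $\varphi^*(y):=\sup_{x\in\tC_\infty}(\la x,y\rg-\varphi(x))$ is finite by Step 2. It is convex and $2$-homogeneous, and Euler's identity gives $\varphi^*(\nabla\varphi)=\varphi$ almost everywhere. Hence $\nabla\varphi$ pushes Lebesgue measure on $K$ to Lebesgue measure on the open convex set $K':=\{y\in\tC_\infty':\varphi^*<1\}$. In particular $|K'|=|K|$, so $K'$ is bounded. By Theorem~\ref{thm:BC}, $\varphi$ is smooth in $K$, with $\det D^2\varphi=1$ and $\nabla\varphi(K)=K'$. By homogeneity, $\varphi$ solves \eqref{HOT} on $(\tC_\infty,\tC'_\infty)$.

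\smallskip\noindent\emph{Step 5: alignment.}
Suppose that $\tC_\infty\cap(\tC'_\infty)^\vee=\emptyset$. Separating these convex sets, we find a non-zero $p\in\ol{\tC'_\infty}$ with $\la\cdot,p\rg\le0$ on $\tC_\infty$. Then $\varphi^*$ is non-increasing in the direction $p$, so $K'+p\subset K'$. This is impossible, as $K'$ is bounded. Similarly, if $\tC'_\infty\cap\tC_\infty^\vee=\emptyset$, there is a non-zero $\xi\in\ol{\tC_\infty}$ with $\la\xi,\cdot\rg\le0$ on $\tC'_\infty=\nabla\varphi(\tC_\infty)$. Then $K+\xi\subset K$, which is again impossible.
\end{proof}

\section{Existence of homogeneous maps}\label{sec:exist}

\subsection{Excluding degenerations}
For pointed cones, condition $(iii)$ implies that
\begin{equation}\label{eq:oblique}
\la\xi,\eta\rg>0\qquad\text{for all non-zero }\ \xi\in\ol\tC\cap\ol{(\tC')^\vee}\ \text{ and }\ \eta\in\ol{\tC'}\cap\ol{\tC^\vee}.
\end{equation}
Indeed, $\la\xi,\cdot\rg$ is non-negative on both $\ol{\tC^\vee}$ and $\ol{\tC'}$. If it vanished at $\eta$, then the hyperplane $\xi^\perp$ would support both cones at $\eta$.

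\begin{lem}\label{lem:nodeg}
A pair of pointed cones satisfying $(iii)$ has no degenerations. In particular, it is OT-separable.
\end{lem}

\begin{proof}
Suppose that $(\tC_\infty,\tC'_\infty)=\lim_j(M_j\tC,M_j^{-T}\tC')$ is a degeneration. Pick $\xi\in\tC_\infty\cap(\tC'_\infty)^\vee$ and $\eta\in\tC'_\infty\cap\tC_\infty^\vee$. Along a subsequence, the limits
\[
L:=\lim_j\frac{M_j^{-1}}{\|M_j^{-1}\|},\qquad L':=\lim_j\frac{M_j^{T}}{\|M_j\|}
\]
exist and have operator norm one. Convergence of the cones gives $L(\tC_\infty)\subset\ol\tC$ and $L^T(\tC')\subset\ol{\tC'_\infty}$. So $L\xi\in\ol\tC$, and $\la L\xi,y\rg=\la\xi,L^Ty\rg\ge0$ for all $y\in\tC'$. Also $L\xi\ne0$. Otherwise $L$ would map a ball centered at $\xi$ into $\ol\tC\cap(-\ol\tC)=\{0\}$, forcing $L=0$.

Thus $L\xi$ is a non-zero element of $\ol\tC\cap\ol{(\tC')^\vee}$. By symmetry, $L'\eta$ is a non-zero element of $\ol{\tC'}\cap\ol{\tC^\vee}$. Since $\|M_j^{-1}\|\ge1$ and $\|M_j\|\to\infty$,
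\[
\la L\xi,L'\eta\rg=\lim_j\frac{\la\xi,\eta\rg}{\|M_j^{-1}\|\,\|M_j\|}=0,
\]
contradicting \eqref{eq:oblique}.
\end{proof}

\subsection{Proofs of the existence theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $q$ from Proposition~\ref{prop:local}. Dilate $\Omega_q'$ about the origin so that its volume is $|\Omega|$. This multiplies $\nabla u_q$ by a constant, so Proposition~\ref{prop:blowup} applies. It gives matrices $M_j$ and a solution $\varphi$ on the limit $(\tC_\infty,\tC_\infty')$, proving the first claim.

If $M_j$ has a bounded subsequence, then $(\tC_\infty,\tC'_\infty)=(M\tC,M^{-T}\tC')$ for some $M\in\sln$. If not, the limit is a degeneration, and OT-separability gives the same conclusion. In either case $\varphi\circ M$ solves \eqref{HOT} on $(\tC,\tC')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nodeg} and Theorem~\ref{thm:general}, it suffices to show that $\cO$ is not contractible. If $\tC'\subset\tC^\vee$, then $\cO$ is empty. So assume that $\wt H_*(\tC'\setminus\tC^\vee)\ne0$.

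The pair is positively aligned, since a hyperplane separating $\tC'$ from $\tC^\vee$, or $\tC$ from $(\tC')^\vee$, would have a normal vector violating $(i)$. Choose $e\in\tC\cap(\tC')^\vee$, and let $\Sigma$ and $Q$ be the slices of $\tC'$ and $\tC^\vee$ by $\{\la e,\cdot\rg=1\}$. These are bounded, relatively open, convex sets with a common point $a$. Moreover
\[
\tC'\setminus\tC^\vee\cong(\Sigma\setminus Q)\times\bR_{>0},\qquad\cO\cong(\Sigma\setminus\ol Q)\times\bR_{>0}.
\]
Slide each $y\in\Sigma\setminus Q$ away from $a$, along the ray from $a$ through $y$, halfway to $\p\Sigma$. At all positive times the point lies in $\Sigma\setminus\ol Q$, because an open segment from $a$ to a point of $\ol Q$ is contained in $Q$. So the inclusion $\Sigma\setminus\ol Q\subset\Sigma\setminus Q$ is a homotopy equivalence, and $\wt H_*(\cO)\ne0$.
\end{proof}

In this notation, \cite[Definition 4.1]{CFT} calls a positively aligned pair \emph{linked} if the map
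\[
H_*(\Sigma,\Sigma\setminus\ol Q)\to H_*(\Sigma,\Sigma\setminus A_\varepsilon),\qquad A_\varepsilon:=\{y\in\Sigma\cap Q:\operatorname{dist}(y,\p Q)>\varepsilon\},
\]
is non-zero for some $\varepsilon>0$. If $\cO$ is contractible, then so is $\Sigma\setminus\ol Q$, and the first group vanishes. Hence Theorem~\ref{thm:general} applies to every linked pair, and it contains \cite[Proposition 3.2 and Theorem 4.12]{CFT}.

\section{Pointwise \texorpdfstring{$C^{1,1}$}{C1,1}-regularity}\label{sec:C11}

\begin{proof}[Proof of Theorem~\ref{thm:C11}]
Normalize $u(0)=0$ and use the notation of Section~\ref{sec:blowup}, now with the weights $g,g'$ in the definition of $W$.

We first check that Lemma~\ref{lem:norm} still holds. Since $u,v\le C|\cdot|^{1+\alpha}$ on $B_1$, \eqref{eq:conj} gives $u,v\ge c|\cdot|^{1+1/\alpha}$ on $\Omega$ and $\Omega'$, respectively. So $S_h$ and $S_h'$ have diameter at most $Ch^{\alpha/(1+\alpha)}$. By Dini continuity,
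\[
\sup_{S_h}g\le(1+\omega(h))\inf_{S_h}g,\qquad\text{where}\quad\int_0^1\omega(h)\,\frac{dh}h<\infty,
\]
and likewise for $g'$ on $S'_h$. As $\la x,\nabla u\rg\ge0$, inequality \eqref{eq:div} holds with the weight $g$ once $n$ is replaced by $n(1+\omega(h))$. The proof of Proposition~\ref{prop:mono} then gives $2hN'\le n\omega N$, so $N\ge c$ on $(0,1]$. The proof of Lemma~\ref{lem:norm} needs only this bound and the fact that $\nabla u$ distorts volume by a bounded factor. In the original coordinates, part $(b)$ of the lemma gives
\begin{equation}\label{eq:orig}
|\la x,y\rg|\le R^2h,\quad u(-R^{-2}x)\le h,\quad v(-R^{-2}y)\le h\qquad\text{for }x\in\ol{S_h},\ y\in\ol{S_h'}.
\end{equation}

Let $d_h$ and $d_h'$ be the largest norms of points in $\ol{S_h}$ and $\ol{S_h'}$. Choose $x\in\ol{S_h}$ with $|x|=d_h$, and set
\[
z:=-R^{-2}x,\qquad y:=\nabla u(z)\in\ol{\Omega'},\qquad x':=\nabla v(y)\in\ol\Omega,\qquad\xi_h:=x'-z.
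\]
By \eqref{eq:conj}, the point $y$ maximizes $\la z,\cdot\rg-v$ on $\ol{\Omega'}$. Therefore
\begin{equation}\label{eq:normal}
\la\xi_h,y'-y\rg\ge0\qquad\text{for all }y'\in\ol{\Omega'}.
\end{equation}
Taking $y'=0$ gives $u(x')=\la x',y\rg-v(y)\le\la z,y\rg-v(y)=u(z)\le h$, so $x'\in\ol{S_h}$. Thus $\xi_h=x'+R^{-2}x$ lies in $\ol\tC$, and $|\xi_h|\ge c\,d_h$ because $\tC$ is pointed. As $h\to0$ we have $z\to0$, and hence $y\to0$. By \eqref{eq:normal}, every limit point of $\xi_h/|\xi_h|$ lies in $\ol\tC\cap\ol{(\tC')^\vee}$.

Symmetrically, there is $\eta_h\in\ol{S_h'}+R^{-2}\ol{S_h'}$ with $|\eta_h|\ge c\,d_h'$ whose limiting directions lie in $\ol{\tC'}\cap\ol{\tC^\vee}$. By \eqref{eq:oblique} and \eqref{eq:orig}, for small $h$,
\[
c\,d_hd_h'\le\la\xi_h,\eta_h\rg\le4R^2h.
\]
Lemma~\ref{lem:norm}$(a)$ gives $d_h,d_h'\ge ch^{1/2}$, so $d_h,d'_h\le Ch^{1/2}$. Hence $u\ge c|x|^2$ on $\Omega$ and $v\ge c|y|^2$ on $\Omega'$. By \eqref{eq:conj}, the second bound implies $u\le C|x|^2$.
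\end{proof}

\end{document}
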